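# The optimal leading constant in the Marcus–Spielman–Srivastava theorem, for matrices and hyperbolic polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that vectors in a hyperbolicity cone have trace at most $\varepsilon$ and sum to the hyperbolic direction. We show that they can be split into $k$ parts, each of norm at most $\frac1k+\frac{2\sqrt{k-1}}k\sqrt\varepsilon+O(\varepsilon^{3/4})$. No rank assumption is needed. The coefficient of $\sqrt\varepsilon$ is optimal for every $k$, already for rank-one matrices.

## 1. Introduction

Let $h$ be a homogeneous polynomial of degree $d\ge1$ on $\mathbb R^N$, hyperbolic with respect to $e$, with $h(e)>0$. Thus $h(se-x)=h(e)\prod_l(s-\lambda_l(x))$ with real eigenvalues $\lambda_l(x)$. Put $\operatorname{tr}x=\sum_l\lambda_l(x)$ and $\|x\|=\max_l|\lambda_l(x)|$. Let $\Lambda_{++}$ and $\Lambda_+$ be the open and closed hyperbolicity cones, and write $x\preceq y$ if $y-x\in\Lambda_+$. For $h=\det$ on Hermitian matrices and $e=I$, these are the usual notions.

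Let $W_k(\varepsilon)$ be the least number with the following property. For every $h$ and all $u_1,\dots,u_n\in\Lambda_+$ with $\sum_i u_i\preceq e$ and $\operatorname{tr}u_i\le\varepsilon$, there is a partition $[n]=S_1\cup\dots\cup S_k$ with
$$\Big\|\sum_{i\in S_c}u_i\Big\|\le W_k(\varepsilon)\qquad\text{for all }c.$$
Let $W_k^{\rm mat}(\varepsilon)\le W_k(\varepsilon)$ be the same quantity for rank-one Hermitian matrices summing to $I$.

### Previous results

Marcus, Spielman and Srivastava [MSS] solved the Kadison–Singer problem by proving $W_k^{\rm mat}(\varepsilon)\le(1/\sqrt k+\sqrt\varepsilon)^2$. Brändén [B14, Theorem 1.3] extended this to rank-one vectors in hyperbolicity cones, with a gain that vanishes as $n\to\infty$. Cohen [Coh] (for matrices) and Brändén [B18] removed the rank assumption.

Bownik, Casazza, Marcus and Speegle [BCMS] (for $k=2$) and Ravichandran and Leake [RL] proved
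$$W_k^{\rm mat}(\varepsilon)\le\Big(\sqrt{\tfrac1k-\tfrac{\varepsilon}{k-1}}+\sqrt\varepsilon\Big)^2\qquad\text{for }\varepsilon\le(1-1/k)^2.\tag{1}$$
A version for bounded rank is in [XXZ]. All these bounds have the form $\frac1k+\frac2{\sqrt k}\sqrt\varepsilon+O(\varepsilon)$.

For $k=2$, Song and Yue [SY] have announced that the least $C$ with $W_2^{\rm mat}(\varepsilon)\le\frac12+\frac C2\sqrt\varepsilon$ for all $\varepsilon$ satisfies $2\le C\le2.176$. I quote their result from [V]. For $k\ge3$, and for general hyperbolic polynomials, I know of no earlier improvement of the coefficient $2/\sqrt k$.

In the other direction, Brändén [B14, Proposition 7.1] showed for $\varepsilon\le1-1/k$ that
$$W_k(\varepsilon)\ge\beta_k(\varepsilon):=\frac1k+\frac{2\sqrt{k-1}}k\sqrt{\varepsilon(1-\varepsilon)}+\frac{k-2}k\,\varepsilon .$$

### New results

**Theorem 1.** For all $k\ge2$ and $\varepsilon>0$,
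$$W_k(\varepsilon)\le\frac1k+\frac{2\sqrt{k-1}}k\sqrt\varepsilon+10\,\varepsilon^{3/4}+27\,\varepsilon .$$

Section 7 shows that Brändén's lower bound also holds for matrices. Therefore, for every $k\ge2$,
$$\lim_{\varepsilon\to0}\frac{W_k(\varepsilon)-1/k}{\sqrt\varepsilon}=\lim_{\varepsilon\to0}\frac{W^{\rm mat}_k(\varepsilon)-1/k}{\sqrt\varepsilon}=\frac{2\sqrt{k-1}}k .$$

Theorem 1 follows from a rounding theorem for arbitrary fractional partitions.

**Theorem 2.** Let $u_1,\dots,u_n\in\Lambda_+$ have trace at most $\varepsilon$. For each $i$, let $(p_{i1},\dots,p_{ik})$ be a probability vector. Put
$$\sigma^2=\Big\|\sum_i\operatorname{tr}(u_i)u_i\Big\|,\qquad\sigma_c^2=\Big\|\sum_ip_{ic}(1-p_{ic})\operatorname{tr}(u_i)u_i\Big\|.$$
Then there is a partition $[n]=S_1\cup\dots\cup S_k$ such that, for all $c$,
$$\sum_{i\in S_c}u_i\preceq\sum_ip_{ic}u_i+\big(2\sigma_c+10\sqrt{\sigma\varepsilon}+27\varepsilon\big)e .$$

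To obtain Theorem 1, take $p_{ic}=1/k$ and note that $\sigma^2\le\varepsilon$.

Taking $k=2$ and $p_{ic}=1/2$ gives signs with
$$\Big\|\sum_i\pm u_i\Big\|\le2\sigma+20\sqrt{\sigma\varepsilon}+54\varepsilon .$$
This is $(2+o(1))\sigma$ when $\varepsilon=o(\sigma)$. Earlier matrix bounds on this scale, which need no smallness assumption, include $4\sigma$ [KLS] and $3\sigma$ [XiXZ] for rank one, and $3.37\sigma$ for arbitrary rank [JSS].

The improvement concerns small $\varepsilon$. With our unoptimized error terms, Theorem 1 is stronger than (1) for $\varepsilon\le10^{-5}k^{-6}$, and stronger than the Song–Yue bound for $\varepsilon\le10^{-9}$. We do not decide whether $C=2$ works for every $\varepsilon$.

### Method

The proof has two stages. Section 4 turns the fractional partition into a fractional cover in which every index is covered with a small surplus. Section 5 rounds such a cover at a cost of lower order.

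The first stage builds on the potential method of Ezeunala and Jiang [EJ] and Kathuria [K]. There one keeps in reserve a concave weight times a resolvent term, and excludes fractional local minima by a second-order argument. Fractional-power weights, and a bound on the linearized constraints in terms of the Hessian, already appear in this line of work; see [JSS].

The new point is to cap the reserve and stop before the solution is integral. Only coordinates with a small resolvent term then have to move, and for these Lemma 4 loses only a factor $1+o(1)$. The second stage uses interlacing and barrier functions as in [MSS, Coh, B18], with operators centred at the nearest integral assignment.

## 2. Barrier functions

We use Gårding's theorem [B14, Theorem 1.2]. The cone $\Lambda_{++}$ is convex and is a connected component of $\{h\ne0\}$. Moreover, $h$ is hyperbolic, with the same cone, with respect to each point of $\Lambda_{++}$. In particular, $h(x+\mathrm iy)\ne0$ for real $x$ and $y\in\Lambda_{++}$.

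Write $\partial_u$ for the directional derivative, and put $\Phi_u=\partial_uh/h$ on $\Lambda_{++}$. This is linear in $u$, and
$$\partial_v\Phi_u=\partial_u\Phi_v,\qquad\Phi_u(se)=\frac{\operatorname{tr}u}s,\qquad\Phi_e(x)=\sum_l\frac1{\lambda_l(x)}.$$

**Lemma 3.** Let $u,w\in\Lambda_+$ and $v\in\mathbb R^N$. The following hold on $\Lambda_{++}$.

(a) $\Phi_w$ is nonnegative and convex. If $\operatorname{tr}w>0$, then $\Phi_w>0$ and $\partial_v^2\Phi_w\ge2(\partial_v\Phi_w)^2/\Phi_w$.

(b) $0\le-\partial_u\Phi_w\le\Phi_u\Phi_w$ and $\partial_u^2\Phi_w\le-2\Phi_u\,\partial_u\Phi_w$.

(c) If $r\ge0$ and $r\Phi_u(x)<1$, then $x-ru\in\Lambda_{++}$ and $\Phi_w(x-ru)\le\Phi_w(x)/(1-r\Phi_u(x))$.

*Proof.* Let $\mu_l\ge0$ be the eigenvalues of $u$ with respect to $x\in\Lambda_{++}$. Then $h(x+su)=h(x)\prod_l(1+s\mu_l)$ and $\Phi_u(x)=\sum_l\mu_l$. This gives the first claim of (c). It also shows that $\Phi_u(x)\ge0$, with equality exactly when $u\in\Lambda_+\cap-\Lambda_+$, a condition independent of $x$.

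Thus $\Phi_w\equiv0$ if $\operatorname{tr}w=0$. Otherwise $\Phi_w>0$, and $1/\Phi_w$ is concave by [B14, Theorem 3.1(3)]. Differentiating twice gives (a).

For the remaining inequalities we may assume by continuity that $u,w\in\Lambda_{++}$. Let $f(s)=\Phi_w(x+su)$, a real rational function vanishing at infinity. If $\operatorname{Im}s>0$, all zeros of $z\mapsto h(x+su+zw)$ lie in the open lower half-plane, so $\operatorname{Im}f(s)<0$. Hence the poles of $f$ are simple with positive residues, and
$$f(s)=\sum_l\frac{\nu_l}{1+s\mu_l},\qquad\nu_l\ge0 .$$
Now (b) and (c) follow from $0\le\mu_l\le\Phi_u(x)$. ∎

## 3. A lemma on quadratic forms

**Lemma 4.** Let $Q,T,P$ be real square matrices of the same size. Suppose $Q$ is positive semidefinite and $P$ is an orthogonal projection of rank $r\ge1$. Put $P^\perp=I-P$. Assume that, for some $\theta,\beta>0$,
$$T^{\mathsf T}T\preceq\theta^2Q,\qquad\operatorname{Tr}(PQ)\le\beta r,\qquad\operatorname{Tr}(P^\perp Q)\le\beta r .$$
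If $y^{\mathsf T}Qy\ge|y|^2$ for all $y\in\ker P^\perp(I-T)$, then $\beta(1+\theta)^2\ge1$.

*Proof.* The kernel has dimension at least $r$, and $Q$ is positive definite on it. Choose a matrix $Z$ with $r$ columns, all in the kernel, such that $Z^{\mathsf T}QZ=I_r$. Then
$$\|Z\|_F^2\le r,\qquad\|TZ\|_F^2\le\theta^2r,\qquad Z=PZ+P^\perp TZ .$$
Put $R=Q^{1/2}$. The matrix $U=RZ$ has orthonormal columns, so
$$\begin{aligned}r&=\operatorname{Tr}(U^{\mathsf T}RPZ)+\operatorname{Tr}(U^{\mathsf T}RP^\perp TZ)\\&\le\|RP\|_F\|Z\|_F+\|RP^\perp\|_F\|TZ\|_F\le\sqrt\beta\,(1+\theta)\,r .\qquad∎\end{aligned}$$

## 4. Creating a surplus

Fix $0<\theta<1/3$. For $x\in[0,1]$ and $a\ge0$, define
$$\kappa=2\theta,\qquad\gamma=\frac{1+\theta}{(1-\kappa)^2},\qquad t(x)=x(1-x),$$
$$\psi(x)=\frac\gamma4\big(4t(x)\big)^{1-\kappa},\qquad\varphi(x,a)=\min\{\theta t(x),\ \psi(x)a\}.$$
The function $\varphi$ is the capped reserve.

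Let $u_1,\dots,u_n\in\Lambda_+$ have positive trace, and let $Y_1,\dots,Y_k\in\mathbb R^N$. For $m\in[0,1]^{n\times k}$, put
$$X_c(m)=Y_c-\sum_im_{ic}u_i,\qquad a_{ic}(m)=\Phi_{u_i}(X_c(m)).$$
The second quantity is defined and positive when $X_c(m)\in\Lambda_{++}$. We call $i$ the *row* and $c$ the *colour* of the pair $(i,c)$.

**Proposition 5.** Suppose that $m^0\in[0,1]^{n\times k}$ satisfies $X_c(m^0)\in\Lambda_{++}$ for all $c$, and
$$\sum_c\Big(m^0_{ic}-\varphi\big(m^0_{ic},a_{ic}(m^0)\big)\Big)\ge1\qquad\text{for all }i.$$
Then there is $m\in[0,1]^{n\times k}$ with $X_c(m)\in\Lambda_+$ for all $c$, and
$$\sum_cm_{ic}-1\ge\frac\theta2\Big(1-\max_cm_{ic}\Big)\qquad\text{for all }i.$$

*Proof.* **Step 1: a minimizer.** Fix $\iota>0$ and define
$$\tau_i(m)=\min_c\sum_{c'\ne c}t(m_{ic'}),$$
$$F_i(m)=\iota-1+\sum_cm_{ic}-\min\Big\{\theta\tau_i(m),\ \sum_c\varphi\big(m_{ic},a_{ic}(m)\big)\Big\}.$$
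Consider
$$E(m)=\sum_c\Phi_e(X_c(m))+\sum_i\frac1{F_i(m)}$$
on the set of $m\in[0,1]^{n\times k}$ where all $X_c(m)\in\Lambda_{++}$ and all $F_i(m)>0$. This set contains $m^0$. On a sublevel set of $E$, all $\lambda_{\min}(X_c)$ and all $F_i$ are bounded away from zero. The sublevel sets are therefore compact, and $E$ has a minimizer $m^*$.

Call row $i$ *open* if $\sum_c\varphi(m_{ic},a_{ic})<\theta\tau_i$ at $m^*$. Steps 2–4 show that no row is open. Suppose instead that the set $O$ of open rows is nonempty.

**Step 2: optimality conditions.** For $i\in O$, let $J_i$ be the set of pairs $j=(i,c)$ with
$$\psi(m_j^*)\,a_j(m^*)<\theta\,t(m_j^*).\tag{2}$$
Such pairs have $0<m_j^*<1$. Also $|J_i|\ge2$, since otherwise $\sum_c\varphi\ge\theta\tau_i$. Put $J=\bigcup_{i\in O}J_i$. From now on we vary only the coordinates in $J$.

If $i\notin O$, the entries of row $i$ stay fixed, so $F_i(m)\ge F_i(m^*)$. If $i\in O$, then
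$$F_i(m)\ge\hat F_i(m):=\iota-1+\sum_{c:\,(i,c)\notin J}\big(m^*_{ic}-\theta t(m^*_{ic})\big)+\sum_{j\in J_i}\big(m_j-\psi(m_j)a_j(m)\big),$$
with equality at $m^*$. So $m^*$ is an unconstrained local minimum, in the coordinates $J$, of the smooth function $\sum_c\Phi_e(X_c)+\sum_{i\in O}1/\hat F_i$.

Put $\omega_j=F_i(m^*)^{-2}$ for $j\in J_i$, and
$$\mathcal L(m)=\sum_c\Phi_e(X_c(m))+\sum_{j\in J}\omega_j\big(\psi(m_j)a_j(m)-m_j\big).$$
By the chain rule, at $m^*$ we have $d\mathcal L=0$, and $d^2\mathcal L\ge0$ on the subspace
$$\mathcal S=\{\xi\in\mathbb R^J:\ d\hat F_i(\xi)=0\text{ for all }i\in O\}.$$

Write $a_j,\psi_j,\psi_j',\psi_j''$ for the values at $m^*$. Put $\Delta_j=1-\psi_j'a_j$, and let $\eta_j=da_j(\xi)$, a linear form in $\xi$. Then
$$d\hat F_i(\xi)=\sum_{j\in J_i}(\Delta_j\xi_j-\psi_j\eta_j).\tag{3}$$

Define the fixed vectors $w_c=e+\sum_{i:\,(i,c)\in J}\omega_{ic}\psi_{ic}u_i\in\Lambda_+$. Let $H(m)=\sum_c\Phi_{w_c}(X_c(m))$, and let $K$ be the quadratic form $\frac12d^2H$ at $m^*$. The equation $d\mathcal L=0$ says that $\partial H/\partial m_j=\omega_j\Delta_j$. Moreover,
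$$\tfrac12d^2\mathcal L(\xi)=K(\xi)+\sum_j\omega_j\big(\psi_j'\xi_j\eta_j+\tfrac12\psi_j''a_j\xi_j^2\big).$$

Apply Lemma 3(a) to each term of $H=\sum_c\Phi_e(X_c)+\sum_j\omega_j\psi_ja_j(m)$. Apply Lemma 3(b) with $u=u_i$, first with $w=w_c$ and then with $w=u_i$. This gives
$$K(\xi)\ge\sum_j\frac{\omega_j\psi_j\eta_j^2}{a_j},\qquad K_{jj}\le a_j\frac{\partial H}{\partial m_j}=\omega_ja_j\Delta_j,\qquad0\le\frac{\partial a_j}{\partial m_j}\le a_j^2.\tag{4}$$

**Step 3: completing the square.** Define
$$\tilde K(\xi)=K(\xi)+\sum_j\omega_j\Big(\psi_j'\xi_j\eta_j+\frac{\psi_j'^2}{2\psi_j}a_j\xi_j^2\Big),\qquad G_j=-\frac{\psi_j''}2+\frac{\psi_j'^2}{2\psi_j}.$$
The second-order condition becomes
$$\tilde K(\xi)\ge\sum_j\omega_ja_jG_j\xi_j^2\qquad\text{for }\xi\in\mathcal S.\tag{5}$$
By (4), for every $\xi\in\mathbb R^J$,
$$\tilde K(\xi)\ge\sum_j\omega_j\Big(\frac{\psi_j\eta_j^2}{2a_j}+\frac{(\psi_j\eta_j+\psi_j'a_j\xi_j)^2}{2a_j\psi_j}\Big)\ge\sum_j\frac{\omega_j\psi_j\eta_j^2}{2a_j}.\tag{6}$$

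We next need some scalar estimates. Fix $j$, drop the index, and put $q=\psi/t$. Then $q\ge\gamma$ because $4t\le1$, and $qa<\theta$ by (2). Using $t''=-2$ and $t'^2=1-4t$, we compute
$$\psi'=(1-\kappa)qt',\qquad\psi''=-(1-\kappa)q\Big(2+\frac{\kappa t'^2}t\Big),$$
$$G=(1-\kappa)q\Big(1+\frac{t'^2}{2t}\Big)=(1-\kappa)q\,\frac{1-2t}{2t}>0 .$$
In particular $|\psi'|a\le\theta$ and $\Delta\ge1-\theta$. Furthermore,
$$(1-\kappa)G=(1-\kappa)^2q+\frac{\psi'^2}{2\psi}\ge1+\theta+\frac{\psi'^2}{2\psi},\tag{7}$$
$$2G\psi a^2=(1-\kappa)(1-2t)(qa)^2\le(1-2\theta)\theta^2\le\theta^2\Delta^2.\tag{8}$$
From (4) and (7),
$$\tilde K_{jj}\le\omega_ja_j\Big[1-\psi_j'a_j\Big(1-\frac1{a_j^2}\frac{\partial a_j}{\partial m_j}\Big)+\frac{\psi_j'^2}{2\psi_j}\Big]\le(1-\kappa)\,\omega_ja_jG_j.\tag{9}$$

**Step 4: the contradiction.** Change variables to $y_j=g_j\xi_j$, where $g_j=(\omega_ja_jG_j)^{1/2}$. Let $Q$ be the matrix of $\tilde K$ in these variables. It is positive semidefinite by (6), and $Q_{jj}\le1-\kappa$ by (9).

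Define $T$ by $(Ty)_j=g_j\psi_j\eta_j/\Delta_j$. By (8) and (6),
$$|Ty|^2=\sum_j\frac{2G_j\psi_ja_j^2}{\Delta_j^2}\cdot\frac{\omega_j\psi_j\eta_j^2}{2a_j}\le\theta^2\,y^{\mathsf T}Qy .$$
Let $P$ be the orthogonal projection onto
$$\Big\{y:\ \sum_{j\in J_i}\frac{\Delta_j}{g_j}y_j=0\text{ for all }i\in O\Big\}.$$
Its rank is $r=|J|-|O|\ge|O|\ge1$. By (3), the subspace $\mathcal S$ becomes $\ker P^\perp(I-T)$. By (5), $y^{\mathsf T}Qy\ge|y|^2$ on this kernel.

The entry $P_{jj'}$ vanishes unless $j$ and $j'$ have the same row. The entry $Q_{jj'}$ vanishes unless they have the same colour, because $X_c$ depends only on the variables of colour $c$. Hence
$$\operatorname{Tr}(PQ)=\sum_jP_{jj}Q_{jj}\le(1-\kappa)r .$$
In the same way, $\operatorname{Tr}(P^\perp Q)\le(1-\kappa)|O|\le(1-\kappa)r$. Lemma 4 now gives
$$1\le(1-2\theta)(1+\theta)^2=1-3\theta^2-2\theta^3,$$
which is false. So no row is open.

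**Step 5: conclusion.** Since $F_i(m^*)>0$, we have $\sum_cm^*_{ic}-1+\iota>\theta\tau_i(m^*)$ for all $i$. Let $\iota\to0$ and take a limit point $m$ of the minimizers. Then $X_c(m)\in\Lambda_+$ and $\sum_cm_{ic}-1\ge\theta\tau_i(m)\ge0$.

It remains to show that $\tau_i(m)\ge\frac12(1-\max_cm_{ic})$. Fix $c$. If $m_{ic'}\ge\frac12$ for some $c'\ne c$, then already $t(m_{ic'})\ge\frac12(1-m_{ic'})$. Otherwise,
$$\sum_{c'\ne c}t(m_{ic'})\ge\tfrac12\sum_{c'\ne c}m_{ic'}\ge\tfrac12(1-m_{ic}).$$
Both cases give the required bound. ∎

## 5. Rounding a cover with surplus

**Proposition 6.** Let $u_1,\dots,u_n\in\Lambda_+$ have trace at most $\varepsilon$, and let $0<\delta\le1$. Suppose $m\in[0,1]^{n\times k}$ satisfies
$$\sum_cm_{ic}-1\ge\delta\Big(1-\max_cm_{ic}\Big)\qquad\text{for all }i.$$
Then there is a partition such that, for all $c$,
$$\sum_{i\in S_c}u_i\preceq\sum_im_{ic}u_i+\Big(\frac4\delta+\frac52\Big)\varepsilon e .$$

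### Preliminaries

A real polynomial is *stable* if it does not vanish when all variables have positive imaginary part. We use three known facts.

* **(S1)** The homogenization of a real stable polynomial is hyperbolic with respect to $(v,0)$ for every entrywise positive $v$. The last coordinate is the homogenizing variable [BB, Proposition 1.1].
* **(S2)** If $f$ and $g$ are real stable, then $f(-\partial)g$ is real stable or zero [LS, BB].
* **(S3)** Suppose finitely many univariate polynomials have the same degree and positive leading coefficients, and all their convex combinations are real-rooted. Given any convex combination, one of the polynomials has largest zero at most that of the combination [B14, Theorem 2.1 and Lemma 2.2].

We work with variables $z_0$ and $z_{ic}$, and corresponding basis vectors $b_0$ and $b_{ic}$. Let $\mathcal P$ be the set of real stable polynomials of total degree $kd$ in which $z_0^{kd}$ has a positive coefficient. For $g\in\mathcal P$, put
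$$\operatorname{Ab}(g)=\{y\text{ real}:\ g(y+sb_0)\ne0\text{ for all }s\ge0\}.$$

By (S1), the homogenization of $g$ has a hyperbolicity cone whose closure contains $(v,0)$ for all $v\ge0$. The homogenization does not vanish at $(b_0,0)$, so this vector lies in the open cone. Hence $\operatorname{Ab}(g)$ is the set of $y$ for which $(y,1)$ lies in the open cone. It is open, convex, and closed under adding nonnegative vectors. Lemma 3 applies on it to the functions $\Phi_u^g=\partial_ug/g$ with $u\ge0$.

For $u\ge0$, the operators $1\pm\partial_u$ preserve $\mathcal P$. This follows from (S2), since they leave the top-degree part unchanged. The minus case of the next lemma is the comparison behind the higher-rank results of [Coh, B18].

**Lemma 7.** Let $g\in\mathcal P$ and $u\ge0$. If $y\in\operatorname{Ab}((1\pm\partial_u)g)$, then $y\pm u\in\operatorname{Ab}(g)$.

*Proof.* First let $u$ be entrywise positive. Then $f(s)=g(y+su)$ is real-rooted with positive leading coefficient, and $f\pm f'>0$ on $[0,\infty)$. Let $\rho$ be the largest zero of $f$. Since $(u,0)$ lies in the open cone, it suffices to show that $\rho<\pm1$.

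In the minus case, $\exp(-s)f(s)$ decreases strictly to $0$ on $[0,\infty)$, so $\rho<0$. Then $1>f'(0)/f(0)\ge1/|\rho|$, which gives $\rho<-1$.

In the plus case, suppose $\rho\ge1$. The function $\exp(s)f(s)$ has positive derivative on $[0,\infty)$. So $\rho$ is a simple zero, all other zeros are negative, and $f(0)<0$. Thus $f'(0)/f(0)\ge-1/\rho\ge-1$. This gives $f(0)+f'(0)\le0$, a contradiction.

For general $u\ge0$, choose $s>0$ with $y-sb_0\in\operatorname{Ab}((1\pm\partial_u)g)$. By continuity of zeros, this remains true when $u$ is replaced by a nearby positive vector. So $y-sb_0\pm u$ lies in the closure of $\operatorname{Ab}(g)$, and hence $y\pm u\in\operatorname{Ab}(g)$. ∎

### Proof of Proposition 6

Put
$$\alpha_0=\frac1{4/\delta+5/2},\qquad\alpha=\frac{\alpha_0}{1-\alpha_0/2}=\frac1{4/\delta+2}\le\frac16 .$$
Then $(1+2\alpha)/(1-2\alpha)=1+\delta$.

Call $(g,y)$ *good* if $g\in\mathcal P$, $y\in\operatorname{Ab}(g)$, and $\Phi_j^g(y)\le\alpha_0$ for all pairs $j=(i,c)$. Here a subscript $j$ stands for the direction $b_j$. The polynomial
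$$g_0(z)=\prod_ch\Big(\big(\varepsilon/\alpha_0+z_0\big)e+\sum_iz_{ic}u_i\Big)$$
belongs to $\mathcal P$, and $(g_0,0)$ is good.

For each row $i$, define operators $L_{i1},\dots,L_{ik}$ and a shift $\ell_i$ as follows.

* **Type I:** $\max_cm_{ic}\le\frac12$. Put $L_{ic}=1-\partial_{ic}$ and $\ell_i=\sum_cm_{ic}b_{ic}$.
* **Type II:** the maximum exceeds $\frac12$. Fix a colour $\pi$ attaining it. Put $L_{i\pi}=1$ and $L_{ic}=(1+\partial_{i\pi})(1-\partial_{ic})$ for $c\ne\pi$. Put $\ell_i=\sum_cm_{ic}b_{ic}-b_{i\pi}$.

Every convex combination of $L_{i1},\dots,L_{ik}$ preserves $\mathcal P$. For type I this was noted above. For type II the combination has the form
$$L=1-x+x(1+\partial_u)(1-\partial_v),\qquad0\le x\le1,\tag{10}$$
where $u=b_{i\pi}$ and $v$ is a probability vector. Thus $L=f(-\partial)$ with
$$f(z)=1-x-x(\langle u,z\rangle-1)(\langle v,z\rangle+1).$$
This polynomial is stable, because a product of two numbers in the open upper half-plane is never a nonnegative real. So (S2) applies, and $L$ again leaves the top-degree part unchanged.

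**Claim.** If $(g,y)$ is good, then $(Lg,y+\ell_i)$ is good for some convex combination $L$ of $L_{i1},\dots,L_{ik}$.

Write $y'=y+\ell_i$ and $\Phi=\Phi^g$.

*Type I.* Let $M=\sum_cm_{ic}\ge1+\delta/2$, and take $v=\ell_i/M$ and $L=1-\partial_v$. On the ray $y'+\mathbb R_+b_0$ we have $Lg/g=1-\Phi_v\ge1-\alpha_0>0$. So $y'\in\operatorname{Ab}(Lg)$.

Fix a pair $j$ and put $B=-\partial_v\Phi_j(y')\ge0$. Since $1/(1-\alpha_0)\le M$, convexity gives
$$\Phi_j^{Lg}(y')=\Phi_j(y')+\frac B{1-\Phi_v(y')}\le\Phi_j(y')+MB\le\Phi_j(y).$$

*Type II.* Let $r=1-m_{i\pi}<\frac12$ and $M=\sum_{c\ne\pi}m_{ic}$. The hypothesis says that $M\ge(1+\delta)r$. If $r=0$, take $L=1$. Otherwise put
$$u=b_{i\pi},\qquad v=\frac1M\sum_{c\ne\pi}m_{ic}b_{ic},$$
so that $y'=y-ru+Mv$. By Lemma 3(c) and (b), $y'\in\operatorname{Ab}(g)$, and $\Phi_u,\Phi_v\le\alpha$ on the ray $y'+\mathbb R_+b_0$.

For $L$ as in (10),
$$R:=\frac{Lg}g=1+x\big(\Phi_u-\Phi_v-\Phi_u\Phi_v-\partial_u\Phi_v\big).$$
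Lemma 3(b) gives $1-\alpha\le R\le1+\alpha$ on that ray, so $y'\in\operatorname{Ab}(Lg)$.

As $x$ runs from $0$ to $1$, the ratio $x/R(y')$ runs continuously from $0$ to a value at least $6/7$. Since $r/(1-2\alpha)\le3/4$, we can choose $x$ with
$$\frac x{R(y')}=\frac r{1-2\alpha}.$$

Fix a pair $j$, and put $A=-\partial_u\Phi_j(y')\ge0$ and $B=-\partial_v\Phi_j(y')\ge0$. Convexity and Lemma 3(b) give, at $y'$,
$$|\partial_u\partial_v\Phi_j|\le\big(\partial_u^2\Phi_j\cdot\partial_v^2\Phi_j\big)^{1/2}\le2\alpha\sqrt{AB}\le\alpha(A+B).$$
Consequently,
$$\partial_jR=x\big(-A+B+A\Phi_v+B\Phi_u-\partial_u\partial_v\Phi_j\big)\le x\big(-(1-2\alpha)A+(1+2\alpha)B\big).$$
Since $\Phi_j^{Lg}=\Phi_j+\partial_jR/R$, we obtain
$$\Phi_j^{Lg}(y')\le\Phi_j(y')-rA+(1+\delta)rB\le\Phi_j(y')-rA+MB\le\Phi_j(y).$$
The last step is convexity, as $y-y'=ru-Mv$. This proves the claim.

Apply the claim to each row in turn. We obtain convex combinations $L_1,\dots,L_n$ such that $\ell=\sum_i\ell_i$ lies in $\operatorname{Ab}(L_1\cdots L_ng_0)$.

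All the operators commute, and each member of $\mathcal P$ is real-rooted of degree $kd$ on the line $\ell+\mathbb Rb_0$. Applying (S3) to one row at a time, we find colours $c(1),\dots,c(n)$ with
$$\ell\in\operatorname{Ab}\big(L_{1,c(1)}\cdots L_{n,c(n)}\,g_0\big).$$
Now remove the factors $1\pm\partial_j$ one at a time, using Lemma 7. This gives
$$\sum_{i,c}m_{ic}b_{ic}-\sum_ib_{i,c(i)}\in\operatorname{Ab}(g_0).$$
With $S_c=\{i:c(i)=c\}$, this says that
$$\frac{\varepsilon}{\alpha_0}e+\sum_im_{ic}u_i-\sum_{i\in S_c}u_i\in\Lambda_{++}\qquad\text{for every }c.\qquad∎$$

## 6. Proof of Theorem 2

Vectors of $\Lambda_+$ with trace zero lie in $\Lambda_+\cap-\Lambda_+$ and may be assigned arbitrarily. So assume that all traces are positive. Then $\sigma>0$ and $\sigma_c\le\sigma/2$.

Fix $\theta\in(0,1/3)$ and use the notation of Section 4. Choose $\rho_c\in(0,1]$ with $2\sigma_c\le\rho_c\sigma$, and set
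$$s_c=\frac\sigma2\,\rho_c^{1-\kappa}\sqrt{\frac\gamma{1-\theta}} .$$
Concavity gives $x^{1-\kappa}\le(1-\kappa)\rho_c^{-2\kappa}x+\kappa\rho_c^{2-2\kappa}$ for $x\ge0$. Taking $x=4t(p_{ic})$ and summing, we get
$$\frac1{1-\theta}\sum_i\psi(p_{ic})\operatorname{tr}(u_i)u_i\preceq s_c^2\,e.\tag{11}$$

By the intermediate value theorem, there is $m^0_{ic}\in[p_{ic},1]$ with
$$m^0_{ic}-\varphi\big(m^0_{ic},\operatorname{tr}(u_i)/s_c\big)=p_{ic}.$$
Since $\varphi(x,a)\le\theta x$, we have $m^0_{ic}\le p_{ic}/(1-\theta)$. Hence $t(m^0_{ic})\le t(p_{ic})/(1-\theta)$, and so $\psi(m^0_{ic})\le\psi(p_{ic})/(1-\theta)$. Together with $\varphi(x,a)\le\psi(x)a$ and (11), this yields
$$\sum_i(m^0_{ic}-p_{ic})u_i\preceq s_ce .$$

Put $Y_c=s_ce+\sum_im^0_{ic}u_i$. Then $X_c(m^0)=s_ce$ and $a_{ic}(m^0)=\operatorname{tr}(u_i)/s_c$, so Proposition 5 applies. The resulting $m$ satisfies
$$\sum_im_{ic}u_i\preceq Y_c\preceq\sum_ip_{ic}u_i+2s_ce .$$
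Proposition 6 with $\delta=\theta/2$ then gives a partition with
$$\sum_{i\in S_c}u_i\preceq\sum_ip_{ic}u_i+\Big(2s_c+\frac{8\varepsilon}\theta+\frac{5\varepsilon}2\Big)e.\tag{12}$$

Use $\rho_c^{1-\kappa}\le(1-\kappa)\rho_c+\kappa$ and $\sqrt{(1+\theta)/(1-\theta)}\le1/(1-\theta)$. As $\rho_c\le1$, these give
$$2s_c\le\frac\sigma{1-\theta}\Big(\rho_c+\frac\kappa{1-\kappa}\Big)\le\rho_c\sigma+\sigma\Big(\frac1{(1-\theta)(1-2\theta)}-1\Big)\le\rho_c\sigma+\frac{3\theta\sigma}{1-3\theta}.$$

Put $\zeta=\theta/(1-3\theta)$. This can be any positive number, and $1/\theta=3+1/\zeta$. The coefficient of $e$ in (12) is at most
$$\rho_c\sigma+3\zeta\sigma+\frac{8\varepsilon}\zeta+27\varepsilon .$$
For $\zeta=\sqrt{8\varepsilon/(3\sigma)}$, the two middle terms sum to $\sqrt{96\,\sigma\varepsilon}\le10\sqrt{\sigma\varepsilon}$.

Finally, take $\rho_c=2\sigma_c/\sigma$ when $\sigma_c>0$. When $\sigma_c=0$, let $\rho_c\to0$ and use that there are only finitely many partitions. ∎

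## 7. Sharpness for matrices

Brändén's examples are not determinantal. A standard concentration argument gives the same lower bound for matrices. For $k=2$, compare the bound $C\ge2$ of [SY].

**Proposition 8.** If $0<\varepsilon\le1-1/k$, then $W_k^{\rm mat}(\varepsilon)\ge\beta_k(\varepsilon)$.

*Proof.* Fix $0<\varepsilon'<\varepsilon$ and $0<b<\beta_k(\varepsilon')$. Let $n$ be a large multiple of $k$. Let $\Pi=U\Pi_0U^*$, where $\Pi_0$ is a projection of rank $\lfloor\varepsilon'n\rfloor$ and $U$ is Haar distributed in the unitary group $\mathrm U(n)$. We use two known facts.

* Let $D$ be a fixed projection of rank $n/k$. The expected spectral distribution of $D\Pi D$ converges to a law whose support has right endpoint $\beta_k(\varepsilon')$. This law is the free multiplicative convolution of two Bernoulli laws; see [Col].
* If $F$ is $L$-Lipschitz on $\mathrm U(n)$ for the Frobenius norm, then $\mathbb P(|F-\mathbb EF|\ge s)\le2\exp(-c_0ns^2/L^2)$, where $c_0>0$ is absolute [MM].

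Take $F=\frac1n\operatorname{Tr}(D\Pi D-bI)_+$, where the subscript denotes the positive part. By the Hoffman–Wielandt inequality, $F$ is $2/\sqrt n$-Lipschitz. Its mean does not depend on $D$ and tends to a positive limit. Hence
$$\mathbb P(\|D\Pi D\|\le b)\le2\exp(-c_1n^2)$$
for some $c_1>0$ and all large $n$. There are at most $2^n$ coordinate projections of rank $n/k$. So with probability tending to one, all of them satisfy $\|D\Pi D\|>b$.

Each diagonal entry $\Pi_{ii}$ is $2$-Lipschitz with mean at most $\varepsilon'$. So with probability tending to one, $\Pi_{ii}\le\varepsilon$ for all $i$ as well.

Fix such a $\Pi$, and let $v_i$ be its columns. Then $\sum_iv_iv_i^*$ is the identity on the range of $\Pi$, and $|v_i|^2\le\varepsilon$. In any partition into $k$ parts, some part contains a set $S$ of size $n/k$. If $D$ is the coordinate projection onto $S$, then
$$\Big\|\sum_{i\in S}v_iv_i^*\Big\|=\|\Pi D\Pi\|=\|D\Pi D\|>b .$$
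Let $b\to\beta_k(\varepsilon')$ and then $\varepsilon'\to\varepsilon$. ∎

## References

[BB] J. Borcea, P. Brändén, *Multivariate Pólya–Schur classification problems in the Weyl algebra*, Proc. London Math. Soc. 101 (2010).

[BCMS] M. Bownik, P. Casazza, A. Marcus, D. Speegle, *Improved bounds in Weaver and Feichtinger conjectures*, J. Reine Angew. Math. 749 (2019).

[B14] P. Brändén, *Hyperbolic polynomials and the Marcus–Spielman–Srivastava theorem*, arXiv:1412.0245.

[B18] P. Brändén, *Hyperbolic polynomials and the Kadison–Singer problem*, arXiv:1809.03255.

[Coh] M. Cohen, *Improved spectral sparsification and Kadison–Singer for sums of higher-rank matrices*, BIRS lecture, 2016.

[Col] B. Collins, *Product of random projections, Jacobi ensembles and universality problems arising from free probability*, Probab. Theory Related Fields 133 (2005).

[EJ] E. Ezeunala, H. Jiang, *Kadison–Singer in deterministic polynomial time*, arXiv:2609.17266.

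[JSS] A. Jadbabaie, A. Saberi, S. Sra, *Kadison–Singer partitions and Bilu–Linial graph signings in polynomial time*, arXiv:2609.23855.

[K] T. Kathuria, *A walk from free probability to matrix discrepancy II: Weaver's problem and the Kadison–Singer conjecture*, arXiv:2609.18913.

[KLS] R. Kyng, K. Luh, Z. Song, *Four deviations suffice for rank 1 matrices*, Adv. Math. 375 (2020).

[LS] E. Lieb, A. Sokal, *A general Lee–Yang theorem for one-component and multicomponent ferromagnets*, Comm. Math. Phys. 80 (1981).

[MSS] A. Marcus, D. Spielman, N. Srivastava, *Interlacing families II: Mixed characteristic polynomials and the Kadison–Singer problem*, Ann. of Math. 182 (2015).

[MM] E. Meckes, M. Meckes, *Spectral measures of powers of random matrices*, Electron. Commun. Probab. 18 (2013).

[RL] M. Ravichandran, J. Leake, *Mixed determinants and the Kadison–Singer problem*, Math. Ann. 377 (2020).

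[SY] Song and Yue, *Two standard deviations are necessary for the Kadison–Singer problem*, 2026, as cited in [V].

[V] D. Vagnozzi, *Hardness of algorithmic Kadison–Singer problem from approximate hypergraph colouring*, arXiv:2611.27740.

[XiXZ] J. Xie, Z. Xu, Z. Zhu, *Upper and lower bounds for matrix discrepancy*, J. Fourier Anal. Appl. 28 (2022).

[XXZ] Z. Xu, Z. Xu, Z. Zhu, *Improved bounds in Weaver's $\mathrm{KS}_r$ conjecture for high rank positive semidefinite matrices*, arXiv:2106.09205.
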